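# Stability of contact–rarefaction waves of arbitrary amplitude under large perturbations

Claude

*Autonomous unpublished manuscript*

## 1. Setting and result

We study the Lagrangian Navier–Stokes system on $\mathbb R$:
$$v_t=u_x,\qquad u_t=\sigma_x,\qquad c_v\theta_t=\sigma u_x+q_x,\tag{1}$$
$$p=\frac\theta v,\quad \sigma=\frac{\mu u_x}v-p,\quad q=\frac{\kappa\theta_x}v,\quad \mu=\theta^\alpha,\quad\kappa=\tilde\kappa\theta^\beta .$$
Here $c_v=1/(\gamma-1)$ and $c_p=c_v+1$. We set $R=\tilde\mu=1$; other values only change constants.

**The wave.** Let $W_-,W_-^m,W_+^m,W_+$ be states $(v,u,\theta)$ joined successively by a 1-rarefaction, a contact discontinuity with pressure $p_m$ and velocity $u_m$, and a 3-rarefaction. Any of these waves may be trivial. Put
$$\delta_c=|\theta_+^m-\theta_-^m|,\qquad\delta=|W_--W_-^m|+\delta_c+|W_+-W_+^m|.$$
We use the same profile as the source paper of Wang and Zhang:
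$$W=(V,U,\Theta)=W^1+W^c+W^3-W_-^m-W_+^m .$$

- $W^1,W^3$ are the smooth rarefaction solutions of the Euler system whose characteristic speed $w$ solves $w_t+ww_x=0$ with $w_0=\frac{w_r+w_l}2+\frac{w_r-w_l}2\tanh x$.
- Let $\Psi'(\theta)=\kappa(\theta)/\theta$. Then $\Theta^c(x/\sqrt{1+t})$ is the monotone solution of $c_p\Theta^c_t=p_m\Psi(\Theta^c)_{xx}$ with limits $\theta_\pm^m$. It exists for all positive limits (van Duyn–Peletier, 1977). Also $V^c=\Theta^c/p_m$ and $U^c=u_m+\Psi(\Theta^c)_x/c_p$.

Data are prescribed at a time $t_0\ge0$. Write $Y=(\phi,\psi,\zeta)=(v,u,\theta)-W$, $Y_0=Y(t_0)$, $r=U^1_x+U^3_x\ge0$, $\|\cdot\|=\|\cdot\|_{L^2}$, and
$$\mathcal M(T)^2=\sup_{[t_0,T]}\|Y\|_{H^1}^2+\int_{t_0}^T\big(\|Y_x\|^2+\|(\psi_{xx},\zeta_{xx},\psi_t,\zeta_t)\|^2\big)dt .$$

### Previous results

- **Weak waves, small perturbations.** Huang–Li–Matsumura (2010) proved stability for constant coefficients.
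- **Weak waves, large perturbations.** Huang–Wang (2016), refined by Peng–Shi–Wu, treated constant coefficients. Wang–Zhang (2026) allow every $\beta\ge0$ and small $\alpha\ge0$. Huang–Liao and Dong–Guo treat other coefficient laws, the latter with $\gamma-1$ small.
- **Strong waves.** Nishihara–Yang–Zhao (2004) treated pure rarefactions with constant coefficients and a flattened profile, assuming that the perturbation or $\gamma-1$ is small. I also recall work of T. Zheng and coauthors on a single strong contact layer, with constant coefficients and specially prepared data.

I know no result for composite waves of arbitrary amplitude, or for strong waves of (1) with large perturbations and general $\gamma$. This comparison rests on the source and on memory.

### Main theorem

**Theorem.** Fix $\gamma>1$, $\tilde\kappa>0$, $B\ge2$, $N\ge1$ and a compact set $\mathcal K\subset(0,\infty)\times\mathbb R\times(0,\infty)$. There are $\varepsilon_0,C_0>0$ with the following property. Let $|\alpha|\le B$, $0\le\beta\le B$, let the four states lie in $\mathcal K$, and let
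$$\|Y_0\|_{H^1}\le N,\qquad v(\cdot,t_0),\ \theta(\cdot,t_0)\ge1/N .$$
Assume one of the following:

- **(A)** $\ |\alpha|+\dfrac{\delta}{1+t_0}\le\varepsilon_0$;
- **(B)** $\ |\alpha|+|\beta-1|+\dfrac{\delta_c}{1+t_0}\le\varepsilon_0$;
- **(C)** $\ \|Y_0\|_{H^1}+\dfrac{\delta}{1+t_0}\le\varepsilon_0$.

Then (1) has a unique global strong solution, $Y\in C([t_0,\infty);H^1)$, and
$$C_0^{-1}\le v,\theta\le C_0,\qquad \mathcal M(\infty)^2+\int_{t_0}^\infty\!\!\int r(\phi^2+\zeta^2)\le C_0,\qquad\lim_{t\to\infty}\|Y(t)\|_\infty=0 .$$

**What is new.**

1. Case (A) with $t_0=0$ contains both theorems of Wang–Zhang. For large $t_0$, **all three waves, including the contact wave, may have arbitrary amplitude**. The perturbation is still large, and $\gamma>1$, $\beta\ge0$ are arbitrary.
2. Case (B) puts no condition on the rarefactions, even when $t_0=0$. In particular, for $\alpha=0$, $\beta=1$, **every vacuum-free rarefaction pattern attracts all $H^1$ perturbations with $\inf v,\inf\theta>0$, with no smallness assumption at all**.
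3. Case (C) gives arbitrary amplitudes for every viscosity exponent, including the kinetic laws $\alpha=\beta$, under small perturbations.

**What is not proved.** Large perturbations still require small $\alpha$. In (A) and (C), a strong wave must already have spread out, since $t_0$ must be large. The same holds for a strong contact wave in (B).

The main new tool is Lemma 1, which replaces the usual absorption by small amplitude with a duality argument.

We use the standard local theory, as stated in §3 of the source. It gives a unique solution with $Y\in C_tH^1$ and $\mathcal M<\infty$, for a time depending only on the $H^1$ norm and the positive lower bounds. The energy identities below hold in this class by mollification.

## 2. Preliminaries

Constants $C,c$ depend only on $\gamma,\tilde\kappa,B,\mathcal K$. Constants $C_0$ may also depend on $N$, and $C_M$ also on the number $M$ in (6). None depends on $t_0$ or $T$. Put
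$$\tau=1+t,\quad\tau_0=1+t_0,\quad \xi=x/\sqrt\tau,\quad\rho=\min\{\delta,\tau^{-1}\},\quad\varepsilon=\rho(t_0),\quad\varepsilon_c=\min\{\delta_c,\tau_0^{-1}\}\le\varepsilon .$$
Until §7 we assume $\varepsilon\le\varepsilon_*$, where $\varepsilon_*\le1$ is a small constant independent of $N$ and $M$.

**The contact wave.** The function $f=\Psi(\Theta^c)_\xi$ solves $f'=-c_p\xi f/(2p_m\Psi'(\Theta^c))$, and $\int|f|\,d\xi\le C\delta_c$. So $f$ has Gaussian decay at any amplitude. With $\omega=e^{-c_1\xi^2}$, $c_1$ small, and $1\le i+k\le2$,
$$|\partial_x^i\partial_t^k(V^c,\Theta^c)|+\sqrt\tau\,|\partial_x^i\partial_t^kU^c|\le C\delta_c\,\omega\,\tau^{-i/2-k}.\tag2$$

**The rarefactions.** Along characteristics, $w_x=w_0'/(1+tw_0')$. This function is unimodal, and $|w_{xx}|\le2w_x$. Hence, for $i=1,3$,
$$r\le C\rho,\quad\|r\|_1\le C,\quad|\nabla_{x,t}W^i|\le Cr,\quad\|\nabla^2_{x,t}W^i\|_{L^1\cap L^\infty}\le C\rho .\tag3$$

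**The superposition.** The rarefaction speeds are bounded away from zero. Consider the sectors $x<-ct$, $|x|\le ct$, $x>ct$, and let $\iota=e^{-c'(|x|+t)}$ with $c'$ small. In each sector, two of the three waves equal their adjacent middle states up to $O(\delta\iota)$, together with their derivatives. For small $\varepsilon_*$ it follows that $c\le V,\Theta\le C$, and
$$|W_x|\le C\Big(\frac{\delta_c\omega}{\sqrt\tau}+\rho\Big),\quad |W_t|+|U_x|+|W_x|^2+|W_{xx}|\le C\rho,\quad\|W_x\|_1+\|W_t\|\le C.\tag4$$
Define
$$P=\Theta/V,\quad Q=\kappa(\Theta)\Theta_x/V,\quad F=U_t+P_x,\quad H=c_v\Theta_t+PU_x .$$
We have $V_t=U_x$. Checking sector by sector gives
$$\begin{gathered}|F|\le C(\delta_c\omega\tau^{-3/2}+\delta\iota),\quad|H-c_p\Theta^c_t|\le C\delta\iota,\quad\|H-Q_x\|_{L^1\cap L^\infty}\le C\rho,\\ |P_x|+|(\Theta^c/\Theta)_x|\le C(r+\delta\iota),\qquad(|\Theta_x^c|+|\Theta^c_t|)\,|W-W^c|\le C\delta_c\iota .\end{gathered}\tag5$$
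Put $\pi=p-P$, $\ell=\ln(\theta/\Theta)$, $s=\ln v+c_v\ln\theta$ and $S=\ln V+c_v\ln\Theta$. Then
$$\theta s_t=q_x+\mu u_x^2/v,\qquad\Theta S_t=H,\qquad s-S=c_p\ell-\ln(p/P).$$

**The bootstrap assumption.** In §§3–6 we assume that, on $[t_0,T]$,
$$M^{-1}\le v,\theta\le M,\qquad\mathcal M:=\mathcal M(T)\le M.\tag6$$
Double integrals are over $\mathbb R\times[t_0,T]$. Let $d(t)=\|Y_x\|+\tau^{-1/2}\le C_M$. Then
$$\|Y\|_\infty\le C_Md^{1/2},\qquad\|u_x\|+\|q-Q\|\le C_Md .$$
If a smooth function $f(W,\Theta^c,Y)$ vanishes at $Y=0$, then $\|\partial_xf\|\le C_Md$. If it vanishes to second order, then $\|\partial_xf\|\le C_Md^{3/2}$. Hölder's inequality gives, for $0\le\lambda\le1$,
$$\int_{t_0}^T(\tau^{-1/2}d^{3/2}+\tau^{-1/4}d^2)\,dt\le C_M\tau_0^{-1/4},\qquad\int_{t_0}^T\min\{\lambda,\tau^{-1}\}d^{1/2}dt\le C_M\lambda^{1/4}.\tag7$$

## 3. The weighted estimate at arbitrary amplitude

Huang–Li–Matsumura introduced estimates of the following type, and a pressure–velocity multiplier, for weak waves. Here the amplitude is arbitrary, and the leading constant is independent of $M$.

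**Lemma 1.** $\displaystyle J:=\iint\frac\omega\tau|Y|^2\le C_0\|Y_0\|^2+C_M\tau_0^{-1/4}$.

**Proof. Step 1: the acoustic variables.** With $b=\gamma P/V$,
$$\psi_t+\pi_x=g_1:=(\mu u_x/v)_x-F,\tag8$$
$$\pi_t+b\psi_x=g_2:=-\gamma\Big(\frac pv-\frac PV\Big)u_x+(\gamma-1)\Big(\frac{q_x}v+\frac{\mu u_x^2}{v^2}-\frac HV\Big).$$
Each $g_i$ has the form $\partial_xg'+g''$ with $\|g'\|+\|g''\|_1\le C_Md$. For $g_2$, use
$$\frac{q_x}v=\Big(\frac{q-Q}v\Big)_x+\frac{(q-Q)v_x}{v^2}+\frac{Q_x}v,\qquad\|Q_x\|_1+\|H\|_1\le C\tau^{-1/2}.$$
Let $m=\tau^{-1/2}\exp(L\int_{-\infty}^\xi\omega)$. Then $m\asymp\tau^{-1/2}$, $m_x=L\tau^{-1/2}\omega m$ and $|m_t|\le C\tau^{-3/2}$. By (4), a large fixed $L$ gives $(mb)_x\ge c\omega/\tau-C\tau^{-3/2}$. Now
$$\frac d{dt}\int m\psi\pi=\frac12\int\big(m_x\pi^2+(mb)_x\psi^2\big)+\int m_t\psi\pi+\int m(\pi g_1+\psi g_2).$$
After integrating $\partial_xg'$ by parts, the last integral is at most $C_M\tau^{-1/2}d^{3/2}$ in absolute value. By (7),
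$$\iint\frac\omega\tau(\pi^2+\psi^2)\le C_M\tau_0^{-1/4}.\tag9$$

**Step 2: a dual problem.** We use Holmgren's duality method. Let $a=\kappa(\Theta)/(c_pV)$. For $h\in C_c^\infty$ with $\iint h^2=1$, solve
$$-\varphi_t-a\varphi_{xx}=(\omega/\tau)^{1/2}h,\qquad\varphi(T)=0 .$$
We claim that
$$\sup_t\big(\|\varphi\|^2+\tau\|\varphi_x\|^2\big)+\iint\Big(\varphi_x^2+\tau\varphi_{xx}^2+\tau\varphi_t^2+\frac\omega\tau\varphi^2\Big)\le C.\tag{10}$$
Multiplication by $-2\tau\varphi_{xx}$ gives
$$-\frac d{dt}\big(\tau\|\varphi_x\|^2\big)+\|\varphi_x\|^2+c\tau\|\varphi_{xx}\|^2\le C\|h\|^2 .$$
Together with the equation, this bounds all derivative terms in (10). No derivative of $a$ has been used.

Next, $\omega_t+(x\omega/2\tau)_x=\omega/2\tau$. Multiplying by $\varphi^2$ and using $\varphi(T)=0$,
$$\iint\frac{\omega}{2\tau}\varphi^2\le-2\iint\omega\varphi\Big(\varphi_t+\frac x{2\tau}\varphi_x\Big).$$
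Cauchy–Schwarz gives $\iint\omega\varphi^2/\tau\le C\iint(\tau\varphi_t^2+\varphi_x^2)\le C$.

Finally, multiply the equation by $\varphi$ and use $a_x^2\le C(\omega/\tau+\tau^{-2})$:
$$-\frac d{dt}\|\varphi\|^2\le C\int\frac\omega\tau\varphi^2+C\tau^{-2}\|\varphi\|^2+\|h\|^2 .$$
Gronwall's inequality completes (10). In particular $\|\varphi\|_\infty\le C\tau^{-1/4}$.

**Step 3: the entropy variable.** Call a term *negligible* if its space-time pairing with $\varphi$ is bounded by $C_M\tau_0^{-1/8}$. By (7), (9) and (10), the following are negligible:

- (a) $g$, if $\|g\|_1\le C_Md^2$;
- (b) $g_x$, if $\|g\|\le C_Md^{3/2}$;
- (c) $g$, if $|g|\le C_M\omega|\pi|/\tau$, and $g_x$, if $|g|\le C_M\omega|\pi|/\sqrt\tau$.

Set $z=\Theta^c(s-S)$. We show that $z_t-(az)_{xx}$ is negligible. We have
$$z_t=\frac{\Theta^c}\theta(q-Q)_x+\frac{\Theta^c}\theta\Big(Q_x-H+\frac{\mu u_x^2}v\Big)+\Big[\Theta^c_t(s-S)-\frac{\Theta^cH}{\Theta}\frac\zeta\theta\Big].$$
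The second term is of type (a). By (5), the bracket equals
$$\Theta^c_t\big[c_p(\ell-\zeta/\theta)-\ln(p/P)\big]+O(C_M\iota).$$
Since $|\ell-\zeta/\theta|\le C_M\zeta^2$, it is a sum of terms of types (a) and (c). Also $\|(\Theta^c/\theta)_x\|\le C_Md$, so $(\Theta^c/\theta)_x(q-Q)$ is of type (a).

It remains to treat $\partial_x[\Theta^c(q-Q)/\theta]$. Put $n=\Psi(\theta)-\Psi(\Theta)$ and $k=P\Theta^c/\Theta$, so that $|k_x|\le C/\tau$. Since $q=p\Psi(\theta)_x$ and $Q=P\Psi(\Theta)_x$,
$$\frac{\Theta^c}\theta(q-Q)=(kn)_x-k_xn-k\frac\zeta\theta n_x+\frac{\Theta^c}\theta\Psi'(\theta)\,\pi\,(\zeta_x+\Theta_x).$$
The $x$-derivatives of the last three terms are negligible by (b) and (c). With $\tilde a=a\Theta^c/P$, the function $kn-az-\tilde a\pi$ vanishes to second order at $Y=0$, so its second derivative is of type (b). The term $(\tilde a_x\pi)_x$ is negligible by (b) and (c).

Only $(\tilde a\pi_x)_x$ is left. By (8),
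$$\iint\tilde a\varphi_x\pi_x=\int\tilde a\varphi_x\psi\Big|_{t_0}+\iint\Big[(\tilde a_t\psi-\tilde aF)\varphi_x-\varphi_t(\tilde a\psi)_x-(\tilde a\varphi_x)_x\frac{\mu u_x}v\Big].$$
The boundary term is at most $C_M\tau_0^{-1/2}$. The next term is covered by (b). By (10), the last two are at most $C_M(\int d^2\tau^{-1}dt)^{1/2}$. So this term is negligible too.

We conclude that
$$\iint(\omega/\tau)^{1/2}hz=\int z\varphi\Big|_{t_0}+O(C_M\tau_0^{-1/8}).$$
Taking the supremum over $h$ gives $\iint\omega z^2/\tau\le C_0\|Y_0\|^2+C_M\tau_0^{-1/4}$.

By Taylor's formula, $|\phi|+|\zeta|\le C(|z|+|\pi|)+C_M|Y|^2$. By (7), $\iint|Y|^4/\tau\le C_M\tau_0^{-1/4}$. Together with (9), this proves the lemma. ∎

## 4. Relative entropy

Let $\Phi(y)=y-1-\ln y$, and put
$$\eta=\tfrac12\psi^2+\Theta\Phi(v/V)+c_v\Theta\Phi(\theta/\Theta),\quad\Gamma=\Phi(p/P)+\gamma\Phi(v/V),\quad j=\frac\Theta\theta u_x-U_x,$$
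$$E=\int\eta,\qquad D=\int\Big(\frac{\mu p}\Theta j^2+\frac{\kappa\Theta}v\ell_x^2\Big),\qquad G=\int Pr\Gamma,$$
$$\mathcal E=\sup_{[t_0,T]}E+\int_{t_0}^T(D+G)\,dt+\delta_cJ .$$
The good term $G$ is classical and appears in the source. Note that
$$\psi_x=\frac\theta\Theta j+\frac\zeta\Theta U_x,\qquad\zeta_x=\theta\ell_x+\frac\zeta\Theta\Theta_x.\tag{11}$$

**Lemma 2.**

(i) $\mathcal E\le C_0\|Y_0\|^2+C_M\varepsilon^{1/4}$.

(ii) If $|\alpha|+|\beta-1|+\varepsilon_c$ is small in terms of $M$ and $N$, then $\mathcal E\le C_0$.

**Proof.** Differentiate $\eta=\psi^2/2+P\phi+c_v\zeta-\Theta(s-S)$ and use (1):
$$E'=\int\big[-F\psi+P_t\phi-\Theta_t(s-S)-\pi U_x\big]-\int\Big[\frac{\mu p}\Theta j(j+U_x)+\frac\kappa v\ell_x(\Theta\ell_x+\Theta_x)\Big].$$
Since $\Theta_t=(\gamma-1)(H-PU_x)$ and $VP_t=(\gamma-1)H-\gamma PU_x$,
$$P_t\phi-\Theta_t(s-S)-\pi U_x=-PU_x\Gamma+H\big[(\gamma-1)\Phi(v/V)-\ell\big].$$
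Use $c_p\Theta^c_t=(\kappa(\Theta^c)\Theta^c_x/V^c)_x$ and write $\Theta^r=\Theta^1+\Theta^3$. We obtain
$$E'+D+G=\mathcal C+\mathcal V+\mathcal Z,\tag{12}$$
where
$$\begin{aligned}\mathcal C&=\int\Big[-PU^c_x\Gamma+\gamma\Theta_t^c\Phi(v/V)-\frac{\mu p}\Theta jU_x^c-\Big(\frac\kappa v-\frac{\kappa(\Theta^c)}{V^c}\Big)\Theta^c_x\ell_x\Big],\\ \mathcal V&=-\int\Big(\frac{\mu p}\Theta jr+\frac\kappa v\ell_x\Theta^r_x\Big),\\ \mathcal Z&=\int\Big[-F\psi+(H-c_p\Theta^c_t)\big((\gamma-1)\Phi(v/V)-\ell\big)\Big].\end{aligned}$$
By (5) and $|\ell|\le C(1+\eta)$,
$$|\mathcal Z|\le C\delta\tau^{-5/4}(1+E).\tag{13}$$
Young's inequality, Taylor's formula, (2) and (5) give
$$\mathcal C\le\tfrac14D+\delta_c\int\frac\omega\tau\big(C|Y|^2+C_M|Y|^3\big)+C_M\delta_c^2\tau^{-3/2}.$$
We have $\delta_c/\tau\le C\min\{\varepsilon_c,\tau^{-1}\}$ and $\delta_c\tau_0^{-1/4}\le C\varepsilon_c^{1/4}$. So Lemma 1 and (7) yield
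$$\delta_cJ+\int_{t_0}^t\mathcal C\le\frac14\int_{t_0}^tD+C_0\|Y_0\|^2+C_M\varepsilon_c^{1/4}.\tag{14}$$
Finally, an integration by parts and (3), (4) give
$$\mathcal V_0:=-\int\Big(\frac{\mu(\Theta)}Vr\psi_x+\frac{\kappa(\Theta)}V\Theta^r_x\ell_x\Big),\qquad|\mathcal V_0|\le C\rho\|(\psi,\ell)\|_\infty.\tag{15}$$

*Proof of (i).* By (11), $|\mathcal V-\mathcal V_0|\le C_M\rho d$. Hence $|\mathcal V|\le C_M\rho d^{1/2}$. By (7) and (13), $\int(|\mathcal V|+|\mathcal Z|)\,dt\le C_M\varepsilon^{1/4}$. Now integrate (12) and use (14).

*Proof of (ii).* We may assume $\frac12\le\theta^\alpha,\theta^{\beta-1}\le2$, and $C_M\varepsilon_c^{1/4}\le1$ in (14). Then $\kappa/v\asymp p$, so $D\asymp\int p(j^2+\ell_x^2)$ with constants independent of $M$. Since $p\le C(1+\Gamma)$,
$$|\mathcal V|\le CD^{1/2}\Big(\int pr^2\Big)^{1/2}\le C\rho^{1/2}D^{1/2}(1+G)^{1/2}.\tag{16}$$
For small $\varepsilon_*$ this is at most $\frac14D+\frac12G+C/\tau$. Gronwall's inequality in (12), followed by summation over dyadic time intervals, gives
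$$E(t)+\int_{t_0}^t(D+G)\le C_0(1+\ln\tau),\qquad\int_{t_0}^T\tau^{-1/4}(D+G)\le C_0.\tag{17}$$

To remove the logarithm, we prove that for $\tau\ge\tau_1$, with $\tau_1$ large but independent of $M$,
$$|\mathcal V|\le C\tau^{-1/4}(D+G)+C\tau^{-11/10}.\tag{18}$$
If $D\ge\tau^{-1/2}$, this follows from (16).

Otherwise (17) gives $DE+E/\tau\le\tau^{-2/5}$. On $\{|\ell|<1\}$ we have $p\asymp1/v$ and $v\ell^2\le C\eta$. Thus
$$\min\{\|\ell\|_\infty,1\}^2\le2\int_{|\ell|<1}|\ell\ell_x|\le C(DE)^{1/2}.$$
So $\|\ell\|_\infty\le C\tau^{-1/10}<1$. By (11) and $v\le C(1+\eta)$,
$$\|\psi\|_\infty^2\le CD^{1/2}\Big(\int v\psi^2\Big)^{1/2}+\frac{CE}\tau\le C\tau^{-1/5}(1+\|\psi\|_\infty).$$
Hence $\|\psi\|_\infty\le C\tau^{-1/10}$, and (15) gives $|\mathcal V_0|\le C\tau^{-11/10}$.

When $|\ell|\le1$ we have $(\pi^2+\zeta^2)/p\le C\Gamma$. Indeed, the left side is bounded by $Cp$ if $v/V<1/10$, by $Cv$ if $v/V>10$, and by $C(\phi^2+\zeta^2)$ in between. Therefore, by (11),
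$$|\mathcal V-\mathcal V_0|\le C\int r\big[(|\pi|+|\zeta|)(|j|+|\ell_x|)+|\zeta U_x|\big]\le C\tau^{-1/2}(DG)^{1/2}+C\tau^{-11/10}.$$
This proves (18).

Use (16) for $\tau\le\tau_1$ and (18) afterwards. By (17), $\int|\mathcal V|\,dt\le C_0$. Gronwall's inequality in (12) now gives $\mathcal E\le C_0$. ∎

## 5. Pointwise bounds

Step 1 below adapts the Kazhikhov–Shelukhin representation, as localized by Jiang. Step 3 combines truncated temperature tests, as in Li–Liang, with the effective viscous flux, as used by Hoff and by Jinkai Li.

**Lemma 3.** Given $K$, there is $A=A(K,N)$, independent of $M$, with the following property. If $\mathcal E\le K$ and $|\alpha|$ is small in terms of $K,N,M$, then
$$A^{-1}\le v,\theta\le A,\qquad\|Y\|+\|(\psi_x,\zeta_x)\|\le A\quad\text{on }[t_0,T].\tag{19}$$

**Proof.** In this proof $C,c$ may depend on $K$ and $N$. We may assume $\frac12\le\mu\le2$. Put
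$$\Sigma=\sigma+P,\quad f=\frac{(1-\mu)u_x}v,\quad\chi(t)=\|f\|_\infty+\int(|\mu_x\sigma_x|+|\mu_tu_x|)|\Sigma| .$$
By (6) and $\sigma_x=\psi_t+U_t$, we have $\chi\le C_M|\alpha|(1+\|(\psi_{xx},\psi_t,\zeta_t)\|^2)$. So
$$\int_{t'}^t\chi\le C_M|\alpha|(1+t-t'),$$
and we take $C_M|\alpha|$ small. Write $\bar v(t)=\sup_xv$ and $\bar\theta(t)=\sup_x\theta$.

On every unit interval $I$, the bound $E\le K$ and Jensen's inequality give
$$c\le\int_Iv\le C,\qquad\int_I\theta\le C,\qquad\int_Ip\ge c.$$
Also, $I$ contains a point where $c\le\theta\le C$. Cauchy–Schwarz gives $\int_I|\partial_xe^{(\beta+1)\ell/2}|\le C(D\bar v)^{1/2}$. Hence, for some $c_2>0$,
$$\bar\theta^{\beta+1}\le C(1+D\bar v),\qquad \inf_x\theta\ge c\ \text{ whenever }D\bar v\le c_2.\tag{20}$$

**Step 1: the volume.** We have $v_t=\theta+(\sigma+f)v$. With $\Lambda(x;t',t)=\int_{t'}^t(\sigma+f)(x,\cdot)$,
$$v(x,t)=e^{\Lambda(x;t',t)}v(x,t')+\int_{t'}^te^{\Lambda(x;t'',t)}\theta(x,t'')\,dt''.\tag{21}$$
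For $I=[x,x+1]$, the momentum equation gives
$$\sigma(x,t)=\int_I\sigma\,dy-\frac d{dt}\int_I(x+1-y)u\,dy,$$
and the last integral is bounded. Since $|U_x|$ is small by the choice of $\varepsilon_*$,
$$\sigma=\frac{\mu p}\Theta(j+U_x)-p\le Cpj^2-\frac p2 .$$
It follows that $\Lambda(x;t',t)\le C-c(t-t')$. Then (20) and (21) give $\bar v(t)\le C+C\int_{t_0}^tD\bar v$, so $v\le C$.

For $y\in I$ and $t-t'\le1$, the momentum equation also gives $|\Lambda(y;t',t)-\Lambda(x;t',t)|\le C$. Divide (21) at $y$ by $e^{\Lambda(y;t',t)}$ and integrate over $I$:
$$e^{-\Lambda(x;t',t)}\le C+C\int_{t'}^te^{-\Lambda(x;t',t'')}dt''.$$
By Gronwall's inequality and additivity, $\Lambda(x;t',t)\ge-C(1+t-t')$ for all $t'\le t$.

Call a time *good* if $D\bar v\le c_2$. Since $\int D\le K$, there is $T_1\le C$ such that every time interval of length $T_1$ contains good times of total measure at least $1$. So (20) and (21) give $v\ge c$ for $t\ge t_0+T_1$. For earlier times, use the first term of (21) with $t'=t_0$.

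**Step 2: the lower temperature bound.** We have
$$c_v\theta_t-q_x=\sigma u_x\ge-\frac{\theta^2}{4\mu v}\ge-C\theta^2.$$
Comparison with the corresponding ODE gives $1/\inf\theta(t)\le1/\inf\theta(t')+C(t-t')$. Choose $t'\in[t-T_1,t]$ good or equal to $t_0$. This gives $\theta\ge c$.

**Step 3: the stress.** Let $D_1=1+D+\chi$. Its integral over any time interval of length at most $1$ is bounded by $C$. By (20) and the definition of $D$,
$$\bar\theta^{\beta+1}+\int\Big(\frac{u_x^2}\theta+\theta^{\beta-2}\theta_x^2\Big)\le CD_1 .$$
Let $\theta_*=2\sup\Theta$ and $\mathcal H=\{\theta>\theta_*\}$. Then $\int_{\mathcal H}\theta\le C$ and $\|\pi\|^2\le C\bar\theta$. Moreover
$$\bar\theta^{\beta+3/2}\le C+C\int_{\mathcal H}\theta^{\beta+1/2}|\theta_x|\le C(1+\|q\|).\tag{22}$$

Test the temperature equation with $h(\theta)=(\theta^{\beta+1}-\theta_*^{\beta+1})_+$, and let $\hat h=\int_0^\theta h$. The dissipation controls $\int_{\mathcal H}q^2$, while $\int_{\mathcal H^c}q^2\le CD_1$. The source satisfies
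$$\int h|\sigma u_x|\le C\bar\theta^{\beta+1}(1+\|\Sigma\|)(\bar\theta D_1)^{1/2}\le C(1+\|q\|)(1+\|\Sigma\|)D_1^{1/2}.$$
Hence
$$\frac d{dt}\int\hat h+c\|q\|^2\le CD_1(1+\|\Sigma\|^2).\tag{23}$$

Differentiating $v\sigma=\mu u_x-\theta$ gives
$$v\sigma_t=\mu\sigma_{xx}-\gamma\sigma u_x-(\gamma-1)q_x+\mu_tu_x .$$
Multiply by $\Sigma$. We have $\|P_t\|+\|P_x\|\le C$, and the terms containing $\mu_x$ or $\mu_t$ are bounded by $\chi$. Splitting into $\mathcal H$ and its complement,
$$\int|u_x|(|\Sigma|+\Sigma^2)\le CD_1^{1/2}\Big(\int\theta(\Sigma^2+\Sigma^4)\Big)^{1/2}\le CD_1^{1/2}(1+\|\Sigma\|)\|\Sigma\|_{H^1}.$$
Therefore
$$\frac d{dt}\int v\Sigma^2+c\|\Sigma_x\|^2\le C\|q\|^2+CD_1(1+\|\Sigma\|^2).$$
Add a large multiple $C_1$ of (23). Then $X=1+\int v\Sigma^2+C_1\int\hat h$ satisfies
$$X'+c(\|\Sigma_x\|^2+\|q\|^2)\le CD_1X .$$
Also $X(t_0)\le C$, and $X\le C(\bar\theta D_1+\bar\theta^{\beta+1})\le CD_1^2$. So every unit time interval contains a time at which $X\le C$. Gronwall's inequality, started from such times or from $t_0$, gives
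$$\|\Sigma\|\le C,\qquad\int_{t'}^t(\|\Sigma_x\|^2+\|q\|^2)\le C\quad\text{for }t-t'\le1.\tag{24}$$

**Step 4: the upper temperature bound.** Testing the temperature equation with $\kappa\theta_t$ gives
$$\frac12\frac d{dt}\int vq^2+c_v\int\kappa\theta_t^2=\int\kappa\theta_t\sigma u_x-\frac12\int u_xq^2 .$$
Since $\mu u_x/v=\Sigma+\pi$, (22) and (24) imply
$$\|u_x\|^2\le C\bar\theta,\quad\|\sigma\|_\infty^2\le C(1+\|\Sigma_x\|),\quad\|u_x\|_\infty\le C(1+\|\Sigma_x\|+\|q\|).$$
In particular $\int\kappa\sigma^2u_x^2\le C(1+\|q\|)(1+\|\Sigma_x\|)$. Thus $Z=1+\int vq^2$ satisfies
$$Z'\le C(1+\|\Sigma_x\|+\|q\|)Z.$$
By (24), the Gronwall argument of Step 3 gives $Z\le C$. Now (22) gives $\theta\le C$, and (19) follows. ∎

## 6. Derivative estimates

**Lemma 4.** Suppose (19) holds and
$$K_1:=\|Y_0\|_{H^1}^2+\mathcal E+\varepsilon+\alpha^2\mathcal M^4\le A.$$
Then $\mathcal M^2\le C_AK_1$, with $C_A$ independent of $M$.

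**Proof.** Here $C$ may depend on $A$. We have $\int\rho^2dt\le2\varepsilon$. By (4) and (11),
$$\sup\|Y\|^2+\iint\big(|W_x|^2|Y|^2+\psi_x^2+\zeta_x^2+\ell_x^2\big)\le CK_1.\tag{25}$$

As in the source, use Kanel's variable $g=(\ln(v/V))_x$. Then $g_t=e_x$, where $e=\psi_x/v-\phi U_x/(vV)$. Since $\pi_x=p(\ell_x-g)+\pi P_x/P$, equation (8) becomes
$$\mu g_t-\psi_t+pg=k_0:=p\ell_x+\frac{\pi P_x}P-\frac{\mu_xu_x}v-\mu\Big(\frac{U_x}V\Big)_x+F .$$
Multiplying by $g/\mu$,
$$\frac d{dt}\int\Big(\frac{g^2}2-\frac{\psi g}\mu\Big)+\int\frac p\mu g^2=\int\Big(\frac{k_0}\mu+\frac{\mu_t\psi}{\mu^2}\Big)g+\int\Big(\frac\psi\mu\Big)_xe .$$
By (2)–(5) and (25),
$$\iint\Big(k_0^2+\mu_t^2\psi^2+|(\psi/\mu)_x|^2+e^2\Big)\le CK_1+C\alpha^2\iint(\zeta_x^2\psi_x^2+\zeta_t^2\psi^2)\le CK_1,$$
because the last double integral is at most $C\mathcal M^4$. Since $\phi_x=vg+\phi V_x/V$, we obtain
$$\sup\|\phi_x\|^2+\iint\phi_x^2\le CK_1\le C.\tag{26}$$

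Next write $\psi_t-\frac\mu v\psi_{xx}=k_1$ and $c_v\zeta_t-\frac\kappa v\zeta_{xx}=k_2$, where
$$\begin{aligned}k_1&=-\pi_x+(\mu/v)_xu_x+\mu U_{xx}/v-F,\\k_2&=-p\psi_x-\pi U_x+\frac{\mu u_x^2}v+\Big(\frac\kappa v\Big)_x\zeta_x+\Big[\Big(\frac\kappa v-\frac{\kappa(\Theta)}V\Big)\Theta_x\Big]_x+Q_x-H .\end{aligned}$$
Since $\|(v_x,u_x,\theta_x)\|\le C$,
$$\|k_1\|+\|k_2\|\le C\big(\|(\psi_x,\zeta_x)\|_\infty+\|Y_x\|+\||W_x||Y|\|+\rho\big).$$
Test the two equations with $-\psi_{xx}$ and $-\zeta_{xx}$, and use $\|f\|_\infty^2\le2\|f\|\|f_x\|$:
$$\frac d{dt}\big(\|\psi_x\|^2+c_v\|\zeta_x\|^2\big)+c\|(\psi_{xx},\zeta_{xx})\|^2\le C\big(\|Y_x\|^2+\||W_x||Y|\|^2+\rho^2\big).$$
Integrate and apply (25) and (26). The two equations then bound $\iint(\psi_t^2+\zeta_t^2)$ by $CK_1$. ∎

## 7. Proof of the theorem

Note that $\varepsilon\le(\delta/\tau_0)^{1/2}$ and $\varepsilon_c\le(\delta_c/\tau_0)^{1/2}$.

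**Case (A), and case (B) when $\varepsilon\le\varepsilon_*$.** Assume (6), and take $\varepsilon_0$ small in terms of $M$ and $N$, with $\alpha^2M^4\le1$. Lemma 2 gives $\mathcal E\le K$. Lemma 3 then gives (19). After enlarging $A$, Lemma 4 gives $\mathcal M\le A_1$.

The constants $K,A,A_1$ do not depend on $M$. So first fix $M$ larger than twice $A$, $A_1$ and the initial bounds, and then fix $\varepsilon_0$. Assumption (6) is strictly improved. By continuity and the local theory, the solution is global and the bounds hold for all time.

**Case (C).** There are fixed constants $m_0>0$ and $M$ such that $\mathcal M\le m_0$ implies (6) and (19). While $\mathcal M\le m_0$, Lemmas 2(i) and 4 give
$$\mathcal M^2\le C_0\big(\|Y_0\|_{H^1}^2+\varepsilon^{1/4}+\mathcal M^4\big).$$
For small $\varepsilon_0$, continuity keeps $\mathcal M<m_0$ for all time. Lemma 3 is not used, so $\alpha$ need not be small.

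**Convergence.** In these cases $\Gamma\asymp\phi^2+\zeta^2$, so the bound on $\int G\,dt$ controls $\iint r(\phi^2+\zeta^2)$. Both $\|Y_x\|^2$ and its derivative
$$2\int(\phi_x\psi_{xx}-\psi_{xx}\psi_t-\zeta_{xx}\zeta_t)$$
are integrable in time. Hence $\|Y_x\|\to0$, and $\|Y\|_\infty^2\le C\|Y\|\|Y_x\|\to0$.

**Case (B) in general.** Let $t_*=1/\varepsilon_*$ and $\Delta(t)=W(t+t_*)-W(t)$. Estimates (2) and (3) hold for all $t\ge0$, and give
$$\|\Delta\|_{H^1}\le C,\qquad\|\Delta\|_\infty+\|r(t+t_*)-r(t)\|_1\le\frac C\tau,\qquad\|(\Delta_x,\Delta_t,\Delta_{xx})\|\le C\tau^{-3/4}.$$
System (1) is autonomous, so we may regard the data as given at time $t_0+t_*$. There $\varepsilon\le\varepsilon_*$, and the perturbation has norm at most $N+C$. The case already proved applies.

The bounds on $\Delta$ transfer all conclusions back to the original profile. Changing the weight $r$ costs at most $C_0\int\tau^{-1}\|Y_x\|\,dt\le C_0$. This completes the proof. ∎
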